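\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}\newcommand{\lda}{\lambda}\newcommand{\ga}{\gamma}
\newcommand{\va}{\varepsilon}\newcommand{\w}{\omega}\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}\newcommand{\R}{\mathbb{R}}\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\A}{\mathcal{A}}\newcommand{\B}{\mathcal{B}}\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}

\begin{document}

\title{\textbf{On the critical dimension for the Nirenberg problem and for an integral equation involving Poisson kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prescribe Morse functions, with no symmetry, in the Hang--Wang--Yan equation on the unit ball of $\R^n$ and in the Nirenberg problem of order $2\sigma$ on $\Sm$. The energy of solutions is bounded for every such function exactly when $n\le5$, respectively $m-2\sigma\le4$. Above these dimensions, an open set of functions admits infinitely many solutions. For scalar curvature on $\Sm$, $m\ge7$, one can take this set open in $C^2$ and dense in $C^1$ among positive functions.
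\end{abstract}

\section{Introduction}

The Poisson kernel and the Riesz kernel each give a critical, conformally invariant equation on a sphere. Let $\mathcal Pv$ be the harmonic extension of $v$ to the unit ball $B_1\subset\R^n$, $n\ge3$, and let $P$ be the Poisson kernel. The sharp inequality of Hang--Wang--Yan \cite{HWY,HWY2} leads to
\be\label{eq:P}
K(\eta)v(\eta)^{\frac n{n-2}}=\int_{B_1}P(\eta,\xi)\,\mathcal Pv(\xi)^{\frac{n+2}{n-2}}\,\ud\xi,\qquad v>0\quad\mbox{on }\pa B_1 .
\ee
The Riesz kernel inverts the intertwining operator $P_\sigma$ of order $2\sigma\in(0,m)$ on $\Sm$, $m\ge2$. It leads to the Nirenberg problem
\be\label{eq:R}
P_\sigma v=\mathcal R\,v^{\frac{m+2\sigma}{m-2\sigma}},\qquad v>0\quad\mbox{on }\Sm,
\ee
which prescribes scalar curvature if $\sigma=1$ and $Q$-curvature if $\sigma=2$; see Jin--Li--Xiong \cite{JLX}.

Xiong \cite{X} solved \eqref{eq:P} for antipodally symmetric $K$ that is sufficiently flat at a minimum point; see also Du--Jin--Yang \cite{DJY}. He left open existence and compactness outside the symmetric class. For \eqref{eq:R}, the energy bounds of Schoen--Zhang \cite{SZ}, Li \cite{Li95,Li96} and \cite{JLX} require flatness of order $m-2\sigma$ at critical points. This excludes Morse functions once $m-2\sigma>2$.

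We treat Morse functions in all dimensions, for both equations at once. Put
\[
m=\al=n-1,\quad \ga=n-2\quad\mbox{for \eqref{eq:P}};\qquad
\al=\ga=m-2\sigma,\quad K=\mathcal R^{-\frac{m-2\sigma}{m+2\sigma}}\quad\mbox{for \eqref{eq:R}}.
\]
Solutions are understood to be continuous. The \emph{energy} of a solution is $\int_{\Sm}v^{2m/\ga}$.

\begin{thm}\label{thm:A}
Let $K\in C^2(\Sm)$ be a positive Morse function, and consider either equation.
\begin{itemize}
\item[(i)] If $\al\le4$, the energy of all solutions is bounded.
\item[(ii)] Suppose that $\Delta K\ne0$ at the critical points of $K$. If $2<\al<4$, or if the equation is \eqref{eq:P} with $n=3$, then all solutions satisfy $1/C\le v\le C$ with one constant $C$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:B}
Let $f\in C^2(\Sm)$ have two distinct nondegenerate critical points at which $\Delta f>0$. There exist $\delta,C>0$ such that the following holds for either equation whenever $K=e^{\va h}$, $0<\va<\delta$ and $\|h-f\|_{C^2}<\delta$.
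\begin{itemize}
\item[(i)] If $\al>2$, or if the equation is \eqref{eq:P} with $n=3$, there is a solution.
\item[(ii)] If $\al>4$, then for every integer $k\ge1$ there is a solution with energy between $k/C$ and $Ck$.
\end{itemize}
\end{thm}

The constant $\delta$ does not depend on $k$, so (ii) gives infinitely many solutions for one and the same $K$. Since Morse functions are dense, the energy bound holds for all of them if and only if $\al\le4$. This means $n\le5$ for \eqref{eq:P}, $m\le6$ for scalar curvature, and $m\le8$ for $Q$-curvature.

One critical point would not suffice in Theorem \ref{thm:B}, because of the Kazdan--Warner obstruction for a linear $f$; see \cite{HWY2,JLX}. For a Morse function $f$, the hypothesis follows from the index condition $\sum_{\nabla f=0,\,\Delta f>0}(-1)^{\mathrm{ind}}\ne1$ of Chang--Yang type \cite{CY}, since a minimum contributes $1$. For the Nirenberg problem the phenomenon is not confined to nearly constant functions.

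\begin{thm}\label{thm:C}
Let $m-2\sigma>4$; for scalar curvature this is $m\ge7$. Then \eqref{eq:R} has infinitely many solutions, with unbounded energy, in each of the following cases.
\begin{itemize}
\item[(i)] $\mathcal R=1+\va f$, where $f\in C^2$ has two distinct nondegenerate critical points with $\Delta f<0$, and $0<\va<\va_0(f)$.
\item[(ii)] $\mathcal R$ belongs to a certain set of positive functions which is open in $C^2(\Sm)$ and dense, in the $C^1$ norm, among all positive $C^1$ functions.
\end{itemize}
\end{thm}

The closest earlier work concerns $\sigma=1$. The role of the flatness order $(m-2)/2$ was discovered by Chen and Lin. Using moving planes, they proved a priori estimates above this order \cite{CL2}, including Theorem \ref{thm:A}(ii) on $\mathbb S^5$. Below it they found rotationally symmetric examples of blow up with infinite energy \cite{CL1}. Wei--Yan \cite{WY} obtained infinitely many solutions for rotationally symmetric functions with a continuum of maxima. Without symmetry, Ahmedou--Ben Ayed--El Mehdi \cite{ABE} obtained any given finite number of solutions, provided $\mathcal R$ is close enough to a constant in terms of that number. Theorem \ref{thm:C} removes the symmetry from \cite{CL1} and this dependence from \cite{ABE}.

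For \eqref{eq:R}, results like Theorem \ref{thm:B}(i) are known; see Cao--Noussair--Yan \cite{CNY}, Malchiodi--Mayer \cite{MM} and Tang--Zhou \cite{TZ}. The $C^1$ density of functions with at least one solution goes back to Bianchi \cite{Bi}. Theorem \ref{thm:A}(i) for \eqref{eq:R} with $\al\le2$ is essentially in \cite{JLX}. For \eqref{eq:P}, we know of no earlier a priori estimate for Morse functions, and no earlier existence theorem without symmetry. We do not decide whether the uniform bound in Theorem \ref{thm:A}(ii) holds when $\al=4$.

Both theorems come from one balance. A bubble of scale $\lda$ at a nondegenerate critical point feels a force of size $\lda^2$ from $K$. It feels a force of size $(\lda/\lda')^{\al/2}$ from a concentric bubble of scale $\lda'\gg\lda$. For small $\lda'$ these can cancel only if $\al>4$.

To prove Theorem \ref{thm:A}, we apply the blow up procedure of \cite{JLX,X} a second time, to the difference between the solution and its bubble. By positivity, everything outside the bubble then appears as a single nonnegative point mass. The resulting gradient estimate is of the type found for $\sigma=1$ in \cite{Li95,CL2}. To prove Theorem \ref{thm:B}, we build towers of bubbles by a Lyapunov--Schmidt reduction, as has been done for a fixed number of bubbles in \cite{DDM} and elsewhere. Here the estimates must be uniform in the height of the tower. We achieve this by working with logarithms and placing the Lagrange multipliers inside $K$, so that exact Pohozaev identities remain available.

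\section{A common form of the equations}

Let $Y=\Sm$. We distinguish two cases.
\begin{itemize}
\item[(P)] $X=\bar B_1$, $\A=\mathcal P$, $\B g(\eta)=n\int_{B_1}P(\eta,\xi)g(\xi)\,\ud\xi$, $s=\frac{n-2}n$, $p=\frac{n+2}{n-2}$, $\tau=1$.
\item[(R)] $X=\Sm$, $\A=\mathrm{Id}$, $\B g(\eta)=c\int_{\Sm}|\eta-\xi|^{-\al}g(\xi)\,\ud\xi$ with $\B1=1$, $s=1$, $p=\frac{m+2\sigma}{m-2\sigma}$, $\tau=2\sigma$.
\end{itemize}
In both cases $\A1=\B1=1$, $ps>1$ and $\ga p=\ga/s+2\tau$. We study
\be\label{eq:main}
Kv^{1/s}=\B(u^p),\qquad u=\A v,\qquad v>0 .
\ee
A constant factor in $K$ can be absorbed in $v$. Thus \eqref{eq:main} is \eqref{eq:P} in case (P). In case (R) it says that a constant multiple of $Kv$ solves \eqref{eq:R}. Note that $v=u|_Y$. We put $q=2m/\ga$, and write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

A M\"obius map $\phi$ acts on \eqref{eq:main} by $u\mapsto|\phi'|^{\ga/2}u\circ\phi$ and $K\mapsto K\circ\phi$; see \cite{X,JLX}. In particular we may use the \emph{flat model} $Y=\R^m$, with $X=\overline{\R^n_+}$ or $X=\R^m$. There $\A$ has kernel $cx_n|x-y|^{-n}$ in case (P), and $\B$ has kernel $cx_n|x-y|^{-n}$ or $c|x-y|^{-\al}$. The constant solution $1$ becomes a function $U\asymp(1+|x|)^{-\ga}$, whose restriction to $Y$ is $V=(2/(1+|y|^2))^{\ga/2}$. The \emph{bubbles} are
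\[
U_{\xi,\lda}(x)=\lda^{-\ga/2}U((x-\xi)/\lda),\qquad V_{\xi,\lda}=U_{\xi,\lda}|_Y .
\]
They satisfy $\A V_{\xi,\lda}=U_{\xi,\lda}$ and $\B U_{\xi,\lda}^p=V_{\xi,\lda}^{1/s}$. In the compact model, for $\xi\in\Sm$ and $\lda\le1$, we write $U_{\xi,\lda}$ for $U_{0,\lda}$ in stereographic coordinates centered at $\xi$. In either model $U_{\xi,\lda}\asymp\lda^{\ga/2}(\lda+|x-\xi|)^{-\ga}$.

We use three elementary facts in the compact model.

\smallskip\noindent
(F1) The operator $\B$ is bounded from $L^1(X)$ to $L^1(Y)$ and compact from $L^\infty(X)$ to $C(Y)$. Also $\|\B\one_E\|_\infty\to0$ as $|E|\to0$. The operator $\B\A$ is convolution with an integrable zonal kernel, so it is symmetric and is compact from measures to $L^1(Y)$. In case (P), $\A$ is compact from measures to $L^1(X)$.

\smallskip\noindent
(F2) On spherical harmonics of degree $l$, $\B\A$ acts by $n/(n+2l)$ in case (P), and by $\prod_{j<l}\frac{j+\al/2}{j+m-\al/2}$ in case (R). Hence the solutions of $w=ps\B\A w$ are spanned by
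\[
Y_0=\frac{1-|y|^2}{1+|y|^2},\qquad Y_l=\frac{2y_l}{1+|y|^2}\quad(1\le l\le m).
\]
Fix a nonzero smooth $\zeta\ge0$ supported in $\{1/2<|y|<2\}$, and put $\psi_l=\zeta Y_l$. The matrix $(\int_{\Sm}\psi_lY_{l'})$ is invertible.

\smallskip\noindent
(F3) Let $r=|\cdot-\xi|$ with $\xi\in Y$, and let $0<\beta<\ga$. Then
\[
\A(r^{-\beta})\le Cr^{-\beta},\qquad \B(r^{-\tau-\beta/s})\le Cr^{-\beta/s}.
\]
If $\beta p<\tau$, then $\B(r^{-\beta p})\le C$. If $\beta p>\tau+\ga/s$, then $\B\big((\lda^{\beta-\ga/2}(\lda+r)^{-\beta})^p\big)\le CV_{\xi,\lda}^{1/s}$.

\smallskip
We also use the classification of Hang--Wang--Yan \cite{HWY}, Chen--Li--Ou \cite{CLO} and Li \cite{Li04}: \emph{in the flat model with $K=1$, every positive locally bounded solution of \eqref{eq:main} is a bubble.} The next lemma follows \cite[Theorem 2.1]{X} and \cite[Section 2]{JLX}.

\begin{lem}\label{lem:local}
Let $v_i$ solve \eqref{eq:main} in the flat model, with $1/C\le K_i\le C$ and $|\nabla K_i|\le C$.
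\begin{itemize}
\item[(a)] If $v_i\le M\le C$ on $B_4\cap Y$, then on $B_1\cap X$ the $u_i$ are equicontinuous and $u_i\le C'M^{1/(ps)}$. If moreover $u_i\ge c>0$ at some point of $B_{1/2}\cap X$, then $u_i\ge c'U$ on $X$.
\item[(b)] If $v_i(0)=1$, $v_i\le C$ on $B_{R_i}\cap Y$ with $R_i\to\infty$, and $K_i\to1$ locally uniformly, then a subsequence of $u_i$ converges to a bubble, locally uniformly in $X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In case (P), the equation at $0$ and the Harnack inequality give $u_i(e_n)^p\le CM^{1/s}$. On $B_3\cap X$ we have $\A(v_i\one_{|y|>4})\le Cu_i(e_n)$. This bounds $u_i$ there; in case (R) the bound is trivial.

Now $\B(u_i^p\one_{B_3})$ is uniformly H\"older continuous, and $\B(u_i^p\one_{X\setminus B_3})$ has bounded logarithmic gradient in $B_2$. So $v_i$, and then $u_i$, is uniformly H\"older continuous. If $u_i\ge c$ at a point, then $u_i\ge c/2$ on a set of definite size. Thus $\B u_i^p\ge c'V^{1/s}$, and $u_i\ge c''U$.

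(b) By (a), a subsequence converges locally uniformly to some $u>0$. On $B_R$, the contributions of $\{|\cdot|>R'\}$ to $\B u_i^p$ and to $\A v_i/x_n$ are constant up to a factor $1+O(R/R')$. Hence $v^{1/s}=\B u^p+b$ and, in case (P), $u=\A v+ax_n$, with constants $a,b\ge0$. Finiteness of $\B u^p$ forces $a=b=0$. Now apply the classification.
\end{proof}

\section{A balancing formula}

We work in the flat model. Let $\lda=\lda_1,\lda_2,\dots,\lda_k$ be positive with $\lda_{j+1}\le\lda_j/2$, and let $W=\sum_jU_{0,\lda_j}$. Then $W\asymp\max_jU_{0,\lda_j}$, with constants independent of $k$. Let $v$ be a solution of \eqref{eq:main} on the sphere with $K\in C^2$, and suppose that
\be\label{eq:hyp}
\Lambda^{-1}\le K\le\Lambda,\qquad |y||\nabla K|\le\Lambda,\qquad \Lambda^{-1}W\le u\le\Lambda W\ \mbox{ on }B_{8\rho}\cap X .
\ee
Let $\chi=\chi_0(|x|/\rho)$, where $\chi_0$ is a fixed smooth nonincreasing function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $F=\B(u^p)$, $F_1=\B(\chi u^p)$, $F_2=F-F_1$, and
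\[
\ud\nu=K^{-s}F_1^{1+s}\,\ud y\ \mbox{ in case (P)},\qquad \ud\nu=\chi Ku^{p+1}\,\ud y\ \mbox{ in case (R)}.
\]
For $\rho\ge\lda$ we have $F_1\asymp W^{1/s}$ on $Y$, and therefore
\be\label{eq:nu}
\ud\nu\le C\sum_j\lda_j^m(\lda_j+|y|)^{-2m}\,\ud y .
\ee

\begin{prop}\label{prop:bal}
Let $J=(\lda/\rho)^\al$. There is $C$, depending only on $m,\sigma,\Lambda$, such that for $\rho\ge C\lda$,
\be\label{eq:bal}
\Big|\int y\cdot\nabla\log K\,\ud\nu\Big|\le CJ,\qquad
\lda\Big|\int\nabla\log K\,\ud\nu\Big|\le CJ(\lda/\rho)^{1/2}.
\ee
If in addition $u\ge\Lambda^{-1}U_{0,\rho^2/\lda}$ on $X$, then $\int y\cdot\nabla\log K\,\ud\nu\ge J/C$.
\end{prop}

\begin{proof}
Let $Z$ be the field $x$ or a constant unit field tangent to $Y$. Put $\delta_Z=1$ in the first case and $\delta_Z=0$ in the second. Let $\D=Z\cdot\nabla+\frac\ga2\delta_Z$ and $\mu=u^p$. Then $\mu\D u=\frac1{p+1}\mathrm{div}(Zu^{p+1})$.

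\textbf{Step 1.} Case (R). By Schauder estimates, $u\in C^1$. The operator $\D\B$ is skew-symmetric, with kernel $\mathcal K_Z(x,y)$ equal to a positive multiple of
\[
\frac{|y|^2-|x|^2}{|x-y|^{\al+2}}\qquad\mbox{or}\qquad\frac{Z\cdot(y-x)}{|x-y|^{\al+2}},
\]
respectively. Apply $\D$ to $Ku=\B\mu$ and integrate against $\chi\mu$. We get
\begin{align*}
\frac p{p+1}\int Z\cdot\nabla\log K\,\ud\nu={}&\frac1{p+1}\int K(Z\cdot\nabla\chi)u^{p+1}\\
&+\frac12\iint(\chi(x)-\chi(y))\,\mathcal K_Z(x,y)\mu(x)\mu(y).
\end{align*}
Let $Z=x$. The first term on the right is $O((\lda/\rho)^m)$. So is the part of the double integral over $\rho/2\le|x|,|y|\le4\rho$, where the integrand is at most $C|x-y|^{-\al}\mu(x)\mu(y)$. The remaining part is at most
\[
C\int_{B_{2\rho}}\mu\ \int_{|y|>\rho}|y|^{-\al}\mu\le C\lda^{\al/2}F(\rho e_1)\le CJ .
\]
For constant $Z$ each bound is divided by $\rho$. This proves \eqref{eq:bal}.

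For $Z=x$ the double integrand is nonnegative. Under the additional hypothesis, the region $|x|\le\lda$, $|y|\asymp\rho^2/\lda$ contributes at least $cJ$. Since $m>\al$, the lower bound follows.

\textbf{Step 2.} Case (P): estimates of $F_1$. Let $\D'=Z\cdot\nabla+\frac n2\delta_Z$. We claim that
\be\label{eq:F1}
|y||\nabla F_1|\le CF_1\ \mbox{ on }Y,\qquad -\D'F_1\ge cF_1\ \mbox{ for }Z=x,\ |y|\ge C\lda .
\ee
For $|y|\le4\rho$, split $F$ into the contributions of $B_{|y|/2}(y)$ and of its complement. Near $y$, the first has scale invariant $C^{1/2}$ norm at most $C|y|W^p\le CW^{1/s}$. The second has logarithmic gradient $O(1/|y|)$. Hence $v$, and then $u$, has scale invariant $C^{1/2}$ norm at most $CW$ on the dyadic annuli in $B_{3\rho}$.

Given $y$, use a smooth partition of unity to write $\chi\mu=\mu_1+\mu_2+\mu_3$. The three pieces are supported in $|x|\le|y|/2$, in $|y|/4\le|x|\le4|y|$, and in $|x|\ge2|y|$. At $y$ we have $|y||\nabla\B\mu_i|\le C\B\mu_i$ for $i=1,3$. The gradient of the kernel is $O(|x-y|^{-n})$ and has mean zero on each horizontal plane. So the H\"older bound gives $|y||\nabla\B\mu_2|\le C|y|W(y)^p$. This proves the first claim.

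For $|y|\ge\lda$, the contributions of $\mu_2$ and $\mu_3$ to $F_1$ and to $\D'F_1$ are $O(\lda/|y|)F_1$. For $Z=x$, applying $-\D'$ multiplies the kernel by $\frac n2\frac{|y|^2-|x|^2}{|x-y|^2}$, which is at least $n/6$ on the support of $\mu_1$. This proves the second claim.

\textbf{Step 3.} Case (P): the identity. Differentiate $\int\chi\mu\,\A v=\int F_1v$ as $v$ is dilated or translated. This gives
\[
\int v\,\D'F_1=-\int\chi\mu\,\D u=\frac1{p+1}\int(Z\cdot\nabla\chi)u^{p+1}.
\]
Put $v_1=(F_1/K)^s$. Since $F_1^s\D'F_1=\frac1{1+s}\mathrm{div}(ZF_1^{1+s})$, we obtain
\[
\frac s{1+s}\int Z\cdot\nabla\log K\,\ud\nu=-\int(v-v_1)\D'F_1+\frac1{p+1}\int(Z\cdot\nabla\chi)u^{p+1}.
\]
The last term is $O(J\lda/\rho)$ for $Z=x$, and $O(J\lda/\rho^2)$ for constant $Z$.

On $B_{\rho/2}$, the function $F_2$ is bounded by a multiple of its value at any point with $|y|=\rho/2$. Thus
\be\label{eq:F2}
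F_2\le C\lda^{n/2}\rho^{-n}\quad\mbox{on }B_{\rho/2}.
\ee
By concavity, $0\le(v-v_1)F_1\le CF_1^sF_2\le CWF_2$. Hence, for $t\le\rho/2$,
\[
\int_{B_t}(v-v_1)F_1\le CJ\frac t\rho,\qquad \int_{B_{\rho/2}}(v-v_1)\frac{F_1}{|y|}\le C\frac J\rho\log\frac\rho\lda .
\]
In the exterior region,
\[
\int_{|y|>\rho/2}vF_1\le C\lda^{n/2}\int_{|y|>\rho/2}v|y|^{-n}\le C\lda^{n/2}\rho^{-1}u(\rho e_n)\le CJ .
\]
With \eqref{eq:F1}, these estimates prove \eqref{eq:bal}.

Under the additional hypothesis, $F_2\ge c\lda^{n/2}\rho^{-n}\asymp F_1$ on $\rho\le|y|\le2\rho$. So this annulus contributes at least $cJ$ to $-\int(v-v_1)\D'F_1$ when $Z=x$. By \eqref{eq:F1} the integrand has the same sign outside $B_{C\lda}$, and $B_{C\lda}$ contributes $O(J\lda/\rho)$. The lower bound follows.
\end{proof}

Set $\w(\lda)=\lda^2$ if $m\ge3$, and $\w(\lda)=\lda^2\log(1/\lda)$ if $m=2$.

\begin{lem}\label{lem:mom}
Consider a sequence satisfying \eqref{eq:hyp} with fixed $\Lambda$ and with $\lda$, $\lda/\rho$, $\lda_2/\lda\to0$. If $m=2$, assume case (P) and $k=1$. Suppose that $\lda^{\ga/2}u(\lda x)\to U(x-\xi)$ locally uniformly in $X\setminus\{0\}$. Let $h$ be a sequence of functions with $\nabla h$ and $\nabla^2h$ uniformly bounded. Suppose that $K(y)\to1$ and $\nabla^2h(y)\to Q$ whenever $y\to0$ along the sequence.

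Then the density of $\nu$, rescaled by $\lda$, converges to $V(y-\xi)^q$ locally uniformly away from $0$. Moreover,
\begin{gather*}
\int y\,\ud\nu=\lda(c_0\xi+o(1)),\qquad\int(\nabla h-\nabla h(0))\,\ud\nu=\lda(c_0Q\xi+o(1)),\\
\int y\cdot(\nabla h-\nabla h(0))\,\ud\nu=\w(\lda)\big(c_1\mathrm{tr}\,Q+c_2\langle Q\xi,\xi\rangle+o(1)\big),
\end{gather*}
where $c_0,c_1>0$ and $c_2\ge0$ depend only on $m$.
\end{lem}

\begin{proof}
The convergence of the density is clear in case (R), and follows from \eqref{eq:F2} in case (P). The terms $j\ge2$ in \eqref{eq:nu} contribute $O(\lda_2)$ to the first moments and $O(\lda_2^2)$ to the second moments. So dominated convergence gives all the formulas, except the last one when $m=2$.

In that case $\chi u^p/U^p_{\lda\xi,\lda}$ is bounded and, after rescaling, tends to $1$ almost everywhere. By (F1) and conformal invariance, $F_1/V_{\lda\xi,\lda}^{1/s}\to1$ uniformly on $Y$. Thus $\ud\nu=(4+o(1))\lda^2|y|^{-4}\ud y$ for $\lda\ll|y|\ll1$. This gives the last formula with $c_2=0$.
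\end{proof}

\section{A second blow up}

In this section $K\in C^2(\Sm)$ is positive and fixed, and $v_i$ are solutions of \eqref{eq:main}. We pass to subsequences freely and often drop the index $i$. We call $x_i\in Y$ a \emph{bubbling sequence of scale} $\lda_i=v_i(x_i)^{-2/\ga}$ if $\lda_i\to0$ and $v_i\le Cv_i(x_i)$ on $B_{R_i\lda_i}(x_i)$ for some $R_i\to\infty$. Nothing is assumed outside these balls.

\begin{prop}\label{prop:key}
Let $x_i$ be a bubbling sequence of scale $\lda_i$.
\begin{itemize}
\item[(a)] $|\nabla K(x_i)|\le C\w(\lda_i)/\lda_i$.
\item[(b)] Suppose that $u_i\ge cU_{x_i',\rho_i}$ with $\lda_i\le\rho_i\le1$, and that $\kappa_i:=\lda_i\rho_i/(\rho_i+|x_i-x_i'|)^2\to0$. Then $\kappa_i^{\al/2}\le C\w(\lda_i)$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.} Normalization. Take stereographic coordinates centered at $x_i$. Pull back by $x\mapsto\xi+\hat\lda x$, where $\xi=O(\lda)$ and $\hat\lda\asymp\lda$. Multiply the solution by the constant that makes the coefficient equal to $1$ at the origin, and return to the compact model. We obtain a solution $\hat v$, $\hat u=\A\hat v$, with coefficient $\hat K(y)=K(\xi+\hat\lda y)/K(\xi)$. Let $e\in Y$ be the point $y=\infty$.

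By Lemma \ref{lem:local}(b), we can choose $\xi,\hat\lda$ so that $\hat u\to1$ locally uniformly in $X\setminus\{e\}$. The derivatives of the bubble in its parameters are nonzero multiples of $Y_0,\dots,Y_m$. So by (F2) and Brouwer degree, a change of size $o(\lda)$ in the parameters gives also
\be\label{eq:orth}
\int_Y\psi_l(\hat v-1)=0,\qquad 0\le l\le m .
\ee
Let $a=\nabla\hat K(0)$. Then $|\hat K-1-a\cdot y|\le C\min(\lda^2|y|^2,\lda|y|)$. Hence
\be\label{eq:Kexp}
\|\hat K-1-a\cdot y\|_{L^1(\Sm)}\le C\w(\lda).
\ee
Put $\varrho=1-|x|$ in case (P) and $\varrho=1$ in case (R), and define
\[
S=\int_Y|\hat v-1|+\int_X\varrho\,|\hat u^p-1|+|a| .
\]
We claim that $S\le C\w(\lda)$. Suppose instead that $S/\w(\lda)\to\infty$. Let $w=(\hat v-1)/S$ and $g=(\hat u^p-1)/S$, and let $a/S\to a_*$. By \eqref{eq:Kexp}, $(\hat K-1)/S\to a_*\cdot y$ in $L^1(Y)$.

\textbf{Step 2.} The negative parts do not concentrate. Convexity gives $g\ge p\A w$. We have $\hat v=\hat K^{-s}(1+S\B g)^s$, and $(1+t)^s\ge1-t_-$ for $t\ge-1$. Therefore
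\[
w_-\le C\B\A|w|+C|\hat K-1|/S,\qquad g_-\le p\A w_- .
\]
Since $\|w\|_{L^1}\le1$, (F1) shows that $w_-$ and $g_-$ are uniformly integrable.

\textbf{Step 3.} The limit equation. On compact sets away from $e$, the equations give
\be\label{eq:lin}
g=(p+o(1))\A w,\qquad (s^{-1}+o(1))w+(\hat K-1)/S=\B g,
\ee
with uniform $o(1)$. Split $g$ into its parts inside and outside a small neighborhood of $e$. The first part contributes to $\B g$ a sequence that is bounded in $C^1$ away from that neighborhood, because $\int\varrho|g|\le1$. The second contributes a precompact sequence in $L^1$, by \eqref{eq:lin} and (F1). So $w\to w_0$ and $g\to g_0$ in $L^1_{loc}$ away from $e$. By Step 2, there are $b,b'\ge0$ such that
\[
w\rightharpoonup w_0+b\delta_e,\qquad \varrho g\rightharpoonup\varrho g_0+b'\delta_e
\]
as measures, and
\be\label{eq:one}
\int|w_0|+b+\int\varrho|g_0|+b'+|a_*|=1 .
\ee
Passing to the limit in \eqref{eq:lin}, we find
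\[
s^{-1}w_0+a_*\cdot y=\B g_0+cb'|\cdot-e|^{-\ga/s}\quad\mbox{on }Y\setminus\{e\},\qquad c>0 .
\]

In case (P), $g_0=p\A(w_0+b\delta_e)\in L^1(X)$. The function $|\cdot-e|^{-n}$ is not integrable on $Y$, while all other terms are. Hence $b'=0$. In case (R), $g_0=pw_0$, and $|w|\le C\B|g|+C|\hat K-1|/S$ is uniformly integrable. Hence $b=0$. In both cases
\[
w_0+s\,a_*\cdot y=ps\,\B\A(w_0+b''\delta_e),\qquad b''=b+b'/p .
\]
Integrating against $Y_l$ gives $s\int(a_*\cdot y)Y_l=b''Y_l(e)$. Taking $l=0$ yields $b''=0$, and $l\ge1$ yields $a_*=0$. By (F2) and \eqref{eq:orth}, $w_0=0$, and so $g_0=0$. This contradicts \eqref{eq:one}. The claim is proved.

\textbf{Step 4.} Conclusion. Part (a) follows from $|a|\le C\w(\lda)$ and $|\xi|\le C\lda$.

For (b), view bubble parameters as points of hyperbolic space, on which M\"obius maps act isometrically. The distance between $(x_i,\lda_i)$ and $(x_i',\rho_i)$ is $\log(1/\kappa)+O(1)$. So $\hat u\ge cU_{x'',\kappa}$ for some $x''\in Y$. In case (P), $\hat v\ge2$ on a ball of radius $c\sqrt\kappa$, whence $S\ge c\kappa^{m/2}$. In case (R), integration over $B_\kappa(x'')$ gives $S\ge c\kappa^{m-\ga p/2}$. Both exponents equal $\al/2$.
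\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $ps>1$, every solution has $\max v\ge c$. By Lemma \ref{lem:local}(a), an upper bound for $v$ then implies a lower bound. So it suffices to consider a sequence with $\max v_i\to\infty$. We show that its energy is bounded in case (i), and that it cannot exist in case (ii).

We use the usual selection of points. If $d_i\le1$ and $d_i^{\ga/2}\sup_{B_{d_i/4}(y_i)}v_i\to\infty$, then the maximum points of $(d_i/2-|x-y_i|)^{\ga/2}v_i(x)$ in $B_{d_i/2}(y_i)$ form a bubbling sequence of scale $o(d_i)$.

\textbf{Step 1.} Location. By this selection and Proposition \ref{prop:key}(a), $v_i$ is locally bounded away from the critical points of $K$. Let $\mathcal Z$ be the finite set of critical points near which $\sup v_i\to\infty$; we may assume that $v_i$ is bounded near the others. By Lemma \ref{lem:local}(a) and the Harnack inequality, $u_i$ is locally bounded in $X\setminus\mathcal Z$.

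For $z\in\mathcal Z$, let $x_z$ be a maximum point of $v_i$ in a small fixed ball around $z$. This is a bubbling sequence, of scale $\lda_z$. Since $K$ is Morse, $|x_z-z|\le C\w(\lda_z)/\lda_z$. Write $r_z=|x-x_z|$, $r=\min_zr_z$ and $U_z=U_{x_z,\lda_z}$. By Lemma \ref{lem:local}(a), $u\ge cU_z$.

\textbf{Step 2.} There is no second bubble at $z$. We claim that for each $\va>0$ there is $R$ such that, for large $i$,
\be\label{eq:neck}
r_z^{\ga/2}u\le\va\qquad\mbox{where }R\lda_z\le r_z\le1/R .
\ee
By Lemma \ref{lem:local}(a) and the Harnack inequality, it is enough to prove this on $Y$. If it fails, there are $y_i$ with $d^{\ga/2}v(y_i)\ge\va$, where $d=|y_i-x_z|$ and $\lda:=\lda_z\ll d\ll1$.

If $d^{\ga/2}v$ is bounded on $B_{d/4}(y_i)$, put $x'=y_i$ and $\rho=d$. Otherwise select a bubbling sequence $x'\in B_{d/2}(y_i)$, of scale $\rho$. Then $\lda\le\rho\ll d$, and $|x'-z|\le C\w(\rho)/\rho$ by Proposition \ref{prop:key}(a). In either case
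\[
u\ge cU_{x',\rho},\qquad |x'-x_z|\asymp d\le C\w(\rho)/\rho,\qquad \rho\le d\to0 .
\]
Hence $\kappa\asymp\lda\rho/d^2$ tends to zero, while $\kappa/\lda\ge c\rho^3/\w(\rho)^2\to\infty$. Now apply Proposition \ref{prop:key}(b). If $m\ge3$, then $\al\le4$ gives $\kappa^2\le C\lda^2$. If $m=2$, then $\al\le2$ gives $\kappa\le C\w(\lda)$. Both contradict $\kappa/\lda\to\infty$.

\textbf{Step 3.} A pointwise bound. Fix $\beta,\beta'\in(0,\ga)$ with $\beta p>\tau+\ga/s$ and $\beta'p<\tau$. Put
\[
\theta=\sup_{r\ge1/R}u+\max_z\lda_z^{\beta-\ga/2},\qquad H_z=\lda_z^{\beta-\ga/2}r_z^{-\beta}+\theta r_z^{-\beta'},\qquad H=\sum_zH_z,
\]
and $M=\sup u/H<\infty$. For fixed $R$, $\theta$ is bounded. Where $r=r_z$ we have $H\le CH_z$, with $C$ independent of $R$.

Use \eqref{eq:neck} in the necks, $u\le C_R\lda_z^{-\ga/2}$ where $r_z\le R\lda_z$, and $u\le\theta$ elsewhere. This gives
\[
u^p\le\big(C\va^{p-1/s}M^{1/s}+C_R\big)\sum_zr_z^{-\tau}H_z^{1/s}.
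\]
By \eqref{eq:main} and (F3), $M\le C\va^{ps-1}M+C_R$. Fixing $\va$ small, we get $M\le C$. Thus
\[
u\le C\sum_z\big(\lda_z^{\beta-\ga/2}(\lda_z+r_z)^{-\beta}+\theta r_z^{-\beta'}\big).
\]
Inserting this into \eqref{eq:main} and using (F3) once more, we obtain
\be\label{eq:pt}
u\le C\sum_zU_z+C\theta^{ps}.
\ee
Hence the energy is bounded, and (i) is proved.

\textbf{Step 4.} Proof of (ii). First, $\theta\to0$. Otherwise $u\ge c=cU_{x_z,1}$ on $X$ by Lemma \ref{lem:local}(a). Proposition \ref{prop:key}(b) would then give $\lda_z^{\al/2}\le C\w(\lda_z)$, which is false for $\al<4$.

Choose $z$ for which $\lda=\lda_z$ is largest. Since $ps>1$, \eqref{eq:pt} gives $\theta\le C\lda^{\beta-\ga/2}$. By the choice of $\beta$, $\theta^{ps}\le C\lda^{\ga/2}$. Therefore $u\asymp U_z$ on a fixed ball around $z$.

Use stereographic coordinates centered at $x_z$, and normalize $K(0)=1$. Proposition \ref{prop:bal}, with $k=1$ and $\rho$ fixed, gives
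\[
\int y\cdot\nabla\log K\,\ud\nu=O(\lda^\al)=o(\w(\lda)).
\]
The limiting bubble is centered at the origin, since $x_z$ is a maximum point. After multiplying $\lda$ by a constant, Lemma \ref{lem:mom} applies with $\xi=0$ and $h=\log K$. As $|\nabla K(0)|\le C\w(\lda)/\lda$, the same integral equals $\w(\lda)(c\Delta K(z)+o(1))$ with $c>0$. This contradicts $\Delta K(z)\ne0$.
\end{proof}

\section{A finite dimensional problem}

We prove a slightly more general form of Theorem \ref{thm:B}. Let $z_0,z_1$ be the two given critical points of $f$, and let
\be\label{eq:K0}
K=K_0e^{\va h}.
\ee
In case (P) we take $K_0\equiv1$. In case (R), $K_0$ may be any fixed positive $C^2$ function equal to $1$ near $z_0$ and $z_1$. Assume $\al>2$, or case (P) with $n=3$. Let $k\ge1$ be arbitrary if $\al>4$, and let $k=1$ otherwise.

For small $\delta$, $h$ has nondegenerate critical points near $z_1$ and $z_0$. Send them to $0$ and $\infty$ by M\"obius maps that converge as $\delta\to0$. Let $\iota(x)=x/|x|^2$. Let $Q_0$ be the limit of $\nabla^2(h\circ\iota)(0)$, and for $j\ge1$ let $Q_j$ be the limit of $\nabla^2h(0)$. These matrices are invertible and have positive trace. Fix $\eta\in(0,1/4]$ with $c_2|Q_j|\eta^2\le\frac12c_1\mathrm{tr}\,Q_j$.

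The parameters are $t_j\in[-T,T]$ and $\xi_j\in\bar B_\eta\subset\R^m$, for $0\le j\le k$. The constant $T$ will be fixed before $\delta$. From now on, $o(1)$ refers to $\delta\to0$ with $T$ fixed, \emph{uniformly in $k$, $j$ and the parameters}. Each such estimate is verified along arbitrary sequences of these data.

Define scales by $(\lda_1/\lda_0)^2=e^{t_0-t_1}$ together with
\[
(\lda_0\lda_1)^{\al-2}=\va^2e^{t_0+t_1}\ \mbox{ if }\al>2,\qquad
\log\frac1{\lda_0\lda_1}=\frac2\va e^{-(t_0+t_1)/2}\ \mbox{ if }\al=m=2,
\]
and
\[
(\lda_j/\lda_{j-1})^{\frac\al2-2}=e^{t_j}\va\lda_{j-1}^2\qquad(2\le j\le k).
\]
The last relation is where $\al>4$ is needed. Put $\lda_0'=1/\lda_1$, $\lda_1'=1/\lda_0$, and $\lda_j'=\lda_{j-1}$ for $j\ge2$. Then $\lda_j=o(1)$, $\lda_j/\lda_j'=o(1)$, and
\be\label{eq:J}
J_j:=(\lda_j/\lda_j')^{\al/2}=(1+o(1))e^{t_j}\va\,\w(\lda_j).
\ee

Let $\phi_j(x)=\lda_j(x+\xi_j)$ for $j\ge1$, and $\phi_0(x)=\iota(\lda_0(x+\xi_0))$. Let $U_j$ be the bubble whose pull back by $\phi_j$ is $U$, and let $V_j=U_j|_Y$. So there is one bubble at $\infty$ and a tower of $k$ bubbles at $0$. By \emph{frame $j$} we mean the compact model after pulling back by $\phi_j$; there $U_j=1$. Put $\psi_{jl}=\psi_l\circ\phi_j^{-1}$. These functions have disjoint supports for distinct $j$. Our approximate solution is
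\[
\bar v=K_0^{-s}\Big(\sum_jV_j^{1/s}\Big)^s,\qquad \bar u=\A\bar v\asymp\sum_jU_j\asymp\max_jU_j .
\]

\begin{prop}\label{prop:red}
For small $\delta$, independent of $k$, there are $w\in C(\Sm)$ and numbers $c_{jl}$, continuous in the parameters, such that $\|w\|_\infty+\max|c_{jl}|=o(1)$ and $v=\bar ve^w$ solves \eqref{eq:main} with coefficient
\[
K'=K\exp\Big(\sum_{j,l}c_{jl}\psi_{jl}\Big).
\]
\end{prop}

\begin{proof}
Define
\[
M_\A g=\frac{\A(\bar vg)}{\bar u},\qquad M_\B g=\frac{\B(\bar u^pg)}{\B(\bar u^p)},\qquad \mathcal L=ps\,M_\B M_\A .
\]
The operators $M_\A$ and $M_\B$ are positive, preserve constants, and are conformally invariant. The equation to be solved is
\be\label{eq:fix}
w-\mathcal Lw+s\sum c_{jl}\psi_{jl}=N(w)+E,
\ee
where
\[
N(w)=s\log M_\B\big((M_\A e^w)^p\big)-\mathcal Lw,\qquad E=s\log\frac{\B(\bar u^p)}{\sum_jV_j^{1/s}}-s\va h .
\]
We impose the conditions
\be\label{eq:con}
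\int_{\Sm}\psi_l\,(w\circ\phi_j)=0\qquad\mbox{for all }j,l .
\ee
All norms below are sup norms. Since $M_\A$ and $M_\B$ are averaging operators, $N(0)=0$ and $\|N(w)-N(w')\|\le C(\|w\|+\|w'\|)\|w-w'\|$ on the unit ball, with $C=C(p,s)$.

\textbf{Step 1.} Localization. Define the cores $\mathcal C_j(R)=\phi_j(\{1/R\le|x+\xi_j|\le R\})$. For fixed $R$, the separation of the scales gives
\be\label{eq:core}
\A|\bar v-V_j|\le\sum_{i\ne j}U_i=o(U_j)\quad\mbox{on }\mathcal C_j(R).
\ee
Applying (F1) in each frame and summing, we get
\be\label{eq:loc}
\B\Big(\sum_jU_j^p\one_{X\setminus\mathcal C_j(R)}\Big)\le\vartheta(R)\sum_jV_j^{1/s}\quad\mbox{on }Y,
\ee
where $\vartheta(R)\to0$ as $R\to\infty$, independently of $k$.

The difference $|\bar u^p-\sum U_j^p|$ is $o(\sum U_j^p)$ on the cores and at most $C\sum U_j^p$ elsewhere. Hence $\B|\bar u^p-\sum U_j^p|=o(\sum V_j^{1/s})$ on all of $Y$. In particular $\|E\|=o(1)$. It also follows that, on $\mathcal C_j(R)$ in frame $j$,
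\be\label{eq:frame}
M_\A g=\A g+o(\|g\|),\qquad M_\B g=\B g+o(\|g\|).
\ee

\textbf{Step 2.} The linear estimate. We claim that for small $\delta$ and $w$ satisfying \eqref{eq:con},
\[
\|w\|+\max|c_{jl}|\le C\Big\|w-\mathcal Lw+s\sum c_{jl}\psi_{jl}\Big\| .
\]
If not, there is a sequence with $\delta\to0$ along which the left side equals $1$ and the norm on the right tends to $0$.

Choose any sequence of indices $j$ and work in frame $j$. Along a subsequence, $\xi_j\to\xi$, $c_{jl}\to c_l$, and $w\rightharpoonup w_*$ weakly-$*$ in $L^\infty$. By \eqref{eq:frame} and (F1), $\mathcal Lw\to ps\B\A w_*$ locally uniformly away from the points $y=-\xi$ and $y=\infty$. So $w\to w_*$ in the same sense, and
\[
w_*-ps\B\A w_*+s\sum_lc_l\psi_l=0 .
\]
Testing with the $Y_l$ gives $c_l=0$. Then (F2) and \eqref{eq:con} give $w_*=0$.

As the indices were arbitrary, $\max|c_{jl}|\to0$, and $M_\A w\to0$ uniformly on $\bigcup_j\mathcal C_j(R)$ for each $R$. By \eqref{eq:loc}, $\|\mathcal Lw\|\le o(1)+C\vartheta(R)$. Hence $\|w\|\to0$, a contradiction.

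\textbf{Step 3.} The operator $\mathcal L$ is compact on $C(\Sm)$. By the Fredholm alternative and Step 2, the linear problem with the conditions \eqref{eq:con} is uniquely solvable, with a uniform bound. The contraction principle now solves \eqref{eq:fix}, continuously in the parameters, with $\|w\|+\max|c_{jl}|\le C\|E\|$.
\end{proof}

\begin{prop}\label{prop:zero}
There is $T$ such that, for small $\delta$ independent of $k$, the parameters can be chosen so that all $c_{jl}$ vanish.
\end{prop}

\begin{proof}
For $j\ge1$, apply Proposition \ref{prop:bal} to $v$ and $K'$, with the scales $\lda_j,\dots,\lda_k$ and with $\rho=(\lda_j\lda_j')^{1/2}$. For $j=0$, do the same after the inversion $\iota$, with the single scale $\lda_0$. Since $u\asymp\sum U_i$, both \eqref{eq:hyp} and the additional hypothesis hold, with $\Lambda$ independent of $T,k,j$. The number $J$ equals $J_j$. Call the resulting measure $\nu_j$.

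Let $I_j=\{j,\dots,k\}$ for $j\ge1$ and $I_0=\{0\}$. Put $\Psi_j=\sum_{i\in I_j}\sum_lc_{il}\psi_{il}$, and define
\[
b_j=\int y\cdot\nabla\Psi_j\,\ud\nu_j\in\R,\qquad \mathbf b_j=\lda_j\int\nabla\Psi_j\,\ud\nu_j\in\R^m .
\]
For $j=0$ these are computed in the inverted coordinates. They are continuous in the parameters.

\textbf{Step 1.} If all $b_j$ and $\mathbf b_j$ vanish, so do all $c_{jl}$. Indeed, suppose that $c_{il}=0$ for $i\in I_j\setminus\{j\}$. Then $(b_j,\mathbf b_j)$ is a matrix applied to $(c_{jl})_l$. By Lemma \ref{lem:mom}, its entries are, up to $o(1)$,
\[
\int_{\R^m}(y+\xi_j)\cdot\nabla\psi_l\,V^q\,\ud y,\qquad\int_{\R^m}\nabla\psi_l\,V^q\,\ud y .
\]
We have $\mathrm{div}(yV^q)=mY_0V^q$ and $\pa_lV^q=-mY_lV^q$, and $V^q\ud y$ is the measure of $\Sm$. So this matrix is invertible by (F2). Apply this to $j=0$, and then to $j=k,k-1,\dots,1$.

\textbf{Step 2.} Expansions. Write
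\[
\Psi_j=\log K'-\va h-\log K_0-\sum_{i\notin I_j}\sum_lc_{il}\psi_{il}.
\]
The last two terms contribute $o(\va\lda_j^2)$ to $b_j$ and $\mathbf b_j$, as we now check.

In case (R), the last sum vanishes on the support of $\nu_j$. By \eqref{eq:nu}, $\log K_0$ contributes $O(\lda_j^m)$. This is $o(\va\lda_j^2)$, because $\lda_j\le C_T\va^{1/(\al-2)}$ and $m>\al$.

In case (P), $K_0=1$, and the last sum is supported in $|y|\ge\lda_j'/C$. By \eqref{eq:nu} it contributes $O((\lda_j/\lda_j')^m)=O(J_j^2)$. This is $o(\va\lda_j^2)$ by \eqref{eq:J}.

Proposition \ref{prop:bal} controls the term $\log K'$. Here $J_j(\lda_j/\rho)^{1/2}=o(\va\lda_j^2)$ by \eqref{eq:J}; when $m=2$ we use that $\rho\asymp1$. Lemma \ref{lem:mom} controls the term $\va h$. Altogether,
\[
b_j=\va\w(\lda_j)\big(\Theta_je^{t_j}-\Theta_j'+o(1)\big),\qquad \mathbf b_j=-\va\lda_j^2\big(c_0Q_j\xi_j+o(1)\big),
\]
where $\Theta_j,\Theta_j'\in[1/C_*,C_*]$ and $C_*$ is independent of $T$, $k$ and $j$.

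\textbf{Step 3.} Fix $T$ with $e^T=2C_*^2$, and then take $\delta$ small. For every $j$, whatever the other parameters are,
\[
t_jb_j>0\ \mbox{ if }|t_j|=T,\qquad -\xi_j\cdot Q_j^{-1}\mathbf b_j>0\ \mbox{ if }|\xi_j|=\eta .
\]
So the linear homotopy from the map $(b_j,-Q_j^{-1}\mathbf b_j)_{0\le j\le k}$ to the identity has no zero on the boundary of $([-T,T]\times\bar B_\eta)^{k+1}$. The map has Brouwer degree one, and hence has a zero. Step 1 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Propositions \ref{prop:red} and \ref{prop:zero} give a solution of \eqref{eq:main} with coefficient \eqref{eq:K0}, for each admissible $k$. It satisfies $v\asymp\max_jV_j$, so $v^q\asymp\sum_jV_j^q$, with constants independent of $k$. Its energy is therefore comparable to $k+1$. Take $K_0\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For (i), $K=(1+\va f)^{-1/p}=e^{\va h}$, where $h\to-f/p$ in $C^2$ as $\va\to0$. So Theorem \ref{thm:B}(ii) applies.

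For (ii), note that the change from $\mathcal R$ to $K$ preserves both topologies. Any positive $C^1$ function is a $C^1$ limit of smooth positive functions $K_0$ that are constant on some ball: smooth it, and then flatten it near a maximum point with a cutoff. After scaling, that constant is $1$. Choose $f$ with nondegenerate local minima at two points of the ball. The functions \eqref{eq:K0}, with $0<\va<\delta$ and $\|h-f\|_{C^2}<\delta$, form an open subset of $C^2$ that has $K_0$ in its closure. By the preceding proof, each of them admits solutions of arbitrarily large energy. The union of these sets over all $K_0$ is the required set.
\end{proof}

\end{document}
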